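# Proof of dynamical quantum phase transitions in Ising models of arbitrary interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical quantum phase transitions (DQPTs) are singularities of infinite systems, whereas their observation with trapped ions rests on strings of up to ten spins. We prove that the simulated transverse-field Ising model has a DQPT in the thermodynamic limit. The proof applies to any coupling matrix whose absolute row sums are at most half the field. It covers every power-law exponent and dimension, and coupling strengths used in the experiment. At weak coupling we show that the singularity is a kink and determine its position. We also prove that for infinite-range interactions the kink does not coincide with the zero of the magnetization: its shift is twice as large.

---

A quantum system driven out of equilibrium can become non-analytic as a function of time [1]. Jurcevic et al. [2] observed the signature of such a DQPT in ion strings that simulate Ising models with couplings decaying as $r^{-\alpha}$, for $\alpha\approx0$ and $\alpha=1.08$. At finite size the measured rate function is smooth. The kink was therefore extracted as the minimum of two branches, following Ref. [3]. That the crossing of these branches leaves a singularity in the infinite system has to be established separately, and direct extrapolation requires exponentially many measurements.

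The theoretical evidence is of several kinds. The nearest-neighbour chain is exactly solvable [1], and its weak deformations have been treated perturbatively [4]. The fully connected model has been studied semiclassically [5–7], and power-law chains with matrix product states [5,8]. Cluster expansions prove the *absence* of DQPTs at short times for local Hamiltonians [9]. To our knowledge, no published argument proves their presence for general $\alpha$. The exponent $1.08$ is a particularly hard case, since the couplings are barely summable and the model is not of mean-field type.

Here we give a proof that makes no reference to the geometry of the couplings. We then locate the transition and compare it with the dynamics of the magnetization. All results are analytical.

We consider $N$ spins with ($\hbar=1$)

$$H=-\sum_{j<l}J_{jl}\,\sigma^x_j\sigma^x_l-B\sum_j\sigma^z_j ,\tag{1}$$

where $B>0$ and $J_{jl}$ is any real symmetric matrix with zero diagonal. The interaction strength is measured by

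$$\kappa=B^{-1}\max_j\sum_l|J_{jl}| .\tag{2}$$

Ref. [2] uses the mean coupling $J=(N-1)^{-1}\sum_{j<l}J_{jl}$. For uniform couplings, and for power laws on periodic lattices, $\kappa=2(1-1/N)J/B$. For open chains with $\alpha>1$, $\kappa\to2J/B$ as $N\to\infty$.

Let $|\!\Rightarrow\rangle$ and $|\!\Leftarrow\rangle$ be the states with all $\sigma^x_j=+1$ and all $\sigma^x_j=-1$. The system starts in $|\!\Rightarrow\rangle$. With $\tau=Bt$ and $\eta\in\{\Rightarrow,\Leftarrow\}$, define

$$G_\eta=\langle\eta|e^{-iHt}|\!\Rightarrow\rangle,\quad \lambda_\eta=-\frac2N\log|G_\eta|,\quad \lambda=-\frac1N\log P,\tag{3}$$

where $P=|G_\Rightarrow|^2+|G_\Leftarrow|^2$. The probability $P$ extends to an entire function of $\tau$, whose zeros are the Fisher zeros. A DQPT is a non-analyticity of $\lambda$ for $N\to\infty$.

Our first main result is the existence of the transition.

**Theorem 1.** *Consider systems (1) with $\kappa\le1/2$.*

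*(a) Along no sequence of such systems with $N\to\infty$ does $\lambda$ converge pointwise on $[0.4,1]$ to a real-analytic function.*

*(b) For every $\varepsilon>0$ there is an $N_\varepsilon$ such that every such system with $N\ge N_\varepsilon$ has a Fisher zero within distance $\varepsilon$ of $[0.4,1]$.*

For power laws in $d$ dimensions the theorem applies to periodic lattices with any $\alpha\ge0$ and $J/B\le1/4$. It also applies to open lattices with $\alpha>d$ and $J/B<1/4$. In these cases $\lim_N\lambda$ exists and is analytic at early times and again just below $\tau=1$. Both $\liminf_N\lambda$ and $\limsup_N\lambda$ are singular in between (see Methods). Both exponents of Ref. [2] are included, as are the couplings $J/B=0.223$ and $0.25$ of its entanglement measurements at $\alpha\approx0$.

The proof never needs the analyticity of $\lambda_\Rightarrow$ near the transition. We show that $G_\Leftarrow$ has no zeros near $0<\tau\le1$, so that $\lambda_\Leftarrow$ stays analytic there. We then show that $\lambda$ agrees with $\lambda_\Leftarrow$, up to vanishing corrections, on an interval ending at $\tau=1$, but lies well below it at $\tau=0.4$. An analytic function cannot do both.

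At weaker coupling both branches can be controlled. Define

$$K=\frac1N\sum_j\Big(\sum_l\frac{J_{jl}}B\Big)^2,\qquad Q=\frac1N\sum_{j,l}\Big(\frac{J_{jl}}B\Big)^2 .$$

All $O(\cdot)$ bounds below are uniform in $N$ and in the couplings.

**Theorem 2.** *There is an absolute constant $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, the two branches cross exactly once in $(0,0.8]$, at*

$$\tau_c=\frac\pi4+\frac{\pi}{32}K+O(\kappa^4).\tag{4}$$

*Every sequence of such systems with $N\to\infty$ has a subsequence along which $\lambda$ converges uniformly on $[0,0.8]$. The limit is analytic except for one kink, at $\lim\tau_c$, where its slope drops by $4+O(\kappa^2)$.*

For the power laws above, the whole sequence converges and $K\to4(J/B)^2$. The shift of the critical time is then $\frac\pi8(J/B)^2$ to leading order, whatever the value of $\alpha$. This explains the insensitivity to the interaction range found in Ref. [2].

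We finally turn to the magnetization $M_x=N^{-1}\sum_j\langle\sigma^x_j\rangle$. A semiclassical argument [5], adopted in Ref. [2], places the kink exactly at its zero when $\alpha=0$ and $N\to\infty$. A lag has been seen numerically for $\alpha>0$ [5], and for $\alpha=0$ at $N=400$ [10]. The following result decides the question in the thermodynamic limit.

**Theorem 3.** *For $\kappa\le\kappa_0$, the first zero of $M_x$ is at*

$$\tau_x=\frac\pi4+\frac{\pi}{64}(K+Q)+O(\kappa^4),\tag{5}$$

*so that*

$$\tau_c-\tau_x=\frac{\pi}{64NB^2}\sum_j\sum_{l\ne l'}J_{jl}J_{jl'}+O(\kappa^4).\tag{6}$$

For each of the power laws above and small $J/B>0$, the DQPT therefore comes strictly after the zero of $M_x$. For $\alpha\le d$ one has $Q\to0$, and the leading shift of $\tau_c$ is twice that of $\tau_x$.

For eight uniformly coupled spins, Eqs. (4) and (5) give shifts of $0.30\,(J/B)^2$ and $0.17\,(J/B)^2$. The coefficients measured for eight ions are $0.31$ and $0.18$ [2], although those data extend beyond the range of our error bounds. The difference between the two measured values is thus expected to persist at large $N$.

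We have shown that the transition inferred from short ion strings is a property of the infinite system for all interaction ranges. Two questions remain open. The constant $\kappa_0$ has not been evaluated, and for $\kappa_0<\kappa\le1/2$ we prove a singularity without determining its form. Our estimates also do not reach the stronger coupling $J/B\approx0.42$ used for the size comparison in Ref. [2].

## Methods

**Path sums and removal of a spin.** We set $B=1$. The induction below adapts the pinning method for classical Ising partition functions, in particular the angle estimates of Barvinok and Barvinok [11], to real-time spin paths.

A path $s:[0,\tau]\to\{\pm1\}$ starts at $+1$. If it flips at $v_1<\dots<v_n$, it has weight $\mu(ds)=(iz)^n\,dv_1\cdots dv_n$. We allow only even $n$ for $\eta={\Rightarrow}$ and only odd $n$ for $\eta={\Leftarrow}$. For a set of spins $\Lambda$, let

$$Z_\Lambda=\int\prod_{j\in\Lambda}\mu(ds_j)\,\exp\Big[i\int_0^\tau\!du\,\Big(\sum_{j<l}J_{jl}s_js_l+\sum_jh_js_j\Big)\Big].\tag{7}$$

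For $z=1$ and $h=0$ this is the Dyson series of $G_\eta(\tau)$ in the transverse field. The complex time $z\tau$ corresponds to flip amplitude $z$ and couplings $zJ_{jl}$.

We allow complex couplings and complex measurable fields $h_j(u)$. A system is *admissible* if $\sup_u|h_j|+\sum_l|J_{jl}|\le\kappa$ for all $j$. When $Z_\Lambda\neq0$, the weak value $m_j(u)$ is the average of $s_j(u)$ with the weights (7), normalized by $Z_\Lambda$.

Suppose that $Z\ne0$ for all admissible systems with fewer spins than $\Lambda$. This is trivially true for the empty system. Remove spin $j$, and replace each $h_l$ by $h_l+J_{jl}s$, where $s$ is any function with values in $[-1,1]$. The resulting system is admissible, and the set of such $s$ is convex. There is therefore a continuous function $\Phi$ with $\Phi(0)=0$ and

$$e^{\Phi(s)}=e^{i\int h_js}\;\frac{Z_{\Lambda\setminus j}[h_l+J_{jl}s]}{Z_{\Lambda\setminus j}[h_l]}.$$

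By construction,

$$\frac{Z_\Lambda}{Z_{\Lambda\setminus j}}=\int\mu(ds)\,e^{\Phi(s)},\qquad m_j(u)=\frac{\int\mu(ds)\,s(u)\,e^{\Phi(s)}}{\int\mu(ds)\,e^{\Phi(s)}} .\tag{8}$$

Differentiating along the segment from $s'$ to $s$ gives

$$\Phi(s)-\Phi(s')=i\int_0^\tau du\,(s-s')\Big(h_j+\sum_lJ_{jl}\bar m_l\Big).\tag{9}$$

Here $\bar m_l$ is the weak value in the smaller system, averaged along that segment.

**The amplitude $G_\Rightarrow$ at short times or weak coupling.**

*Lemma 1. Let $\eta={\Rightarrow}$ and $y=(\cosh|z|\tau-1)e^{4\kappa\tau}\le1/2$. Every admissible system has $Z_\Lambda\neq0$, $|m_j|\le2$, and*

$$(1-y)e^{-2\kappa\tau}\le|Z_\Lambda/Z_{\Lambda\setminus j}|\le(1+y)e^{2\kappa\tau}.$$

*Proof.* Assume the claim for smaller systems. By Eq. (9), $|\Phi(1)|\le2\kappa\tau$ and $|\Phi(s)-\Phi(1)|\le4\kappa\tau$. The paths with at least one flip have $|\mu|$-mass $\cosh|z|\tau-1$. Hence $\int\mu\,e^\Phi=e^{\Phi(1)}(1+\omega)$ with $|\omega|\le y$.

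The paths with $s(u)=-1$ have mass $\sinh(|z|u)\sinh(|z|(\tau-u))\le\frac12(\cosh|z|\tau-1)$. Therefore $|m_j-1|\le y/(1-y)\le1$. ∎

For $\kappa\le1/2$, $z=1$ and $\tau\le0.4$, we have $y\le0.181$. Multiplying the ratios gives $|G_\Rightarrow|^{1/N}\ge0.819\,e^{-0.4}$. Taking absolute values in Eq. (7) gives $|G_\Leftarrow|^{1/N}\le\sinh\tau$. Thus

$$\lambda_\Rightarrow\le1.2,\qquad\lambda_\Leftarrow\ge1.77\qquad(0\le\tau\le0.4).\tag{10}$$

The hypothesis of Lemma 1 also holds for all complex times $|\tau|\le0.85$ if $\kappa\le0.07$.

**Absence of zeros of $G_\Leftarrow$.**

*Lemma 2. Let $\eta={\Leftarrow}$, $z=1$, $\kappa\le1/2$ and $0<\tau\le1$. Every admissible system has $Z_\Lambda\ne0$, $|m_j(u)|\le1$, and $|\mathrm{Im}\,m_j(u)|\le b(x)$, where $x=1-2u/\tau$ and*

$$b(x)=(1-x^2)(0.47+0.25x^2)(1+1.08x^2).$$

*Proof.* Assume the claim for smaller systems, and put $k=2(\sup|h_j|+\sum_l|J_{jl}|)\le1$. By Eq. (9), $|\Phi(s)-\Phi(s')|$ is at most $k$ times the length of the set on which the paths $s$ and $s'$ differ.

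Fix $u\in(0,\tau)$ and put $L=\tau-u$. Split $\int\mu\,e^\Phi=i(A_++A_-)$ according to the sign of $s(u)$. The paths in $A_+$ have an even number of flips before $u$ and an odd number after it. Let $s_v$ denote the path with a single flip at $v$.

*Step 1: reduction to single flips.* For a path in $A_+$, let $v_1\le v_2$ be its first and last flips after $u$. Between them it spends times $\ell_+$ and $\ell_-$ at the values $+1$ and $-1$. Assign to it the *parent* $s_{v_1}$ if $\ell_+\le\ell_-$, and $s_{v_2}$ otherwise. The path differs from its parent on a set of length $\ell+\ell'$. Here $\ell$ is the time spent at $-1$ before $u$, and $\ell'=\min(\ell_+,\ell_-)\le L/2$.

Exchanging the lengths of the $+$ and $-$ intervals between $v_1$ and $v_2$ preserves the measure. For paths with at least three flips after $u$, each choice of parent therefore carries half the weight. After removing one factor $i$, the total weight with parent $s_v$ is $\cos u\,F(v)\,dv$, where

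$$F(v)=\tfrac12[\cos(\tau-v)+\cos(v-u)],\qquad\int_u^\tau F\,dv=\sin L .$$

Let $\mathbb E$ denote the average over $v\in[u,\tau]$ with density $F/\sin L$. This density is positive, symmetric about the midpoint, and decreasing away from it. Hence $\mathbb E(v-u)=L/2$ and $\mathrm{Var}\,v\le L^2/12$.

Put $\Phi_+=\mathbb E\,\Phi(s_v)$ and $\delta(v)=\Phi(s_v)-\Phi_+$. The Lipschitz bound gives

$$|\Phi_+-\Phi(s_u)|\le kL/2,\qquad|\delta|\le kL/2,\qquad\mathbb E|\delta|^2\le k^2L^2/12 .$$

Since $\mathbb E\,\delta=0$ and $|e^\delta-1-\delta|\le0.6|\delta|^2$ for $|\delta|\le1/2$, we obtain $|\mathbb Ee^\delta-1|\le0.05\,kL^2$. We now compare each path with its parent and use $e^{ka}-1\le k(e^a-1)$ for $a\ge0$. This gives

$$A_+=\cos u\,\sin L\;e^{\Phi_+}(1+\omega_+),\tag{11}$$

$$|\omega_+|\le k\Big[0.05L^2+\frac{e^{L/2}}{\cos u\sin L}\int|\mu|\,(e^{\ell+\ell'}-1)\Big].$$

*Step 2: the multi-flip integral.* The integral $\int|\mu|\,e^{\ell+\ell'}$ factorizes at $u$.

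Before $u$, $\int|\mu|e^\ell$ is the upper left entry of $\exp\left[u\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)\right]$. It exceeds $\cosh u$ by a power series with non-negative coefficients that starts at $u^3$ and equals $0.2408\ldots$ at $u=1$. So it is at most $\cosh u+0.241u^3$.

After $u$, the three-flip paths with $\ell'>a$ have mass $(L-2a)^3/6$. Their contribution to $\int|\mu|(e^{\ell'}-1)$ is

$$\sum_{n\ge1}\frac{L^{n+3}}{2^n(n+3)!}\le0.0232L^4 .$$

Paths with more flips contribute at most $(\sinh L-L-L^3/6)(e^{1/2}-1)\le0.0056L^4$. Altogether,

$$\int|\mu|(e^{\ell+\ell'}-1)\le0.241u^3(\sinh L+0.029L^4)+0.029L^4\cosh u .$$

To bound the two resulting terms in $\omega_+$, we use $u+L\le1$. For the first term,

$$\frac u{\cos u}\le\frac{e^{-L}}{\cos1},\qquad\frac{\sinh L+0.029L^4}{\sin L}\le1+0.44L^2\le e^{L/2},$$

so it is at most $0.241u^2/\cos1\le0.45u^2$. For the second term,

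$$Le^{L/2}\le e^{1/2-3u/2},\qquad\frac{\cosh u}{\cos u}\le e^{3u/2},\qquad\frac L{\sin L}\le\frac1{\sin1},$$

so it is at most $0.029\,e^{1/2}L^2/\sin1\le0.06L^2$. Hence

$$|\omega_+|\le k\,(0.45u^2+0.11L^2)\le0.45 .\tag{12}$$

Equations (11) and (12) also hold at $u=0$, where $iA_+$ is the whole path sum. Reversing time and the sign of $s$ gives the same estimates for $A_-$, with $u$ and $L$ exchanged.

*Step 3: the angle between $A_+$ and $A_-$.* For $|\omega|\le0.45$ we have $|\log(1+\omega)|\le1.33|\omega|$. Also $u^2+L^2\le(1+x^2)/2$. Therefore

$$\frac{A_+}{A_-}=\frac{\cos u\sin L}{\sin u\cos L}\,e^{\Delta},\qquad|\Delta|\le\tfrac12+0.745(u^2+L^2)\le0.873+0.373x^2.\tag{13}$$

In particular $|\Delta|\le1.246<\pi/2$. The nonzero numbers $A_\pm$ thus form an acute angle. It follows that $Z_\Lambda\ne0$ and that $m_j=(A_+-A_-)/(A_++A_-)$ lies in the unit disc.

For the imaginary part, write

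$$m_j=\frac{m_0+\zeta}{1+m_0\zeta},\qquad m_0=\frac{\sin\tau x}{\sin\tau},\qquad\zeta=\tanh\frac\Delta2 .$$

By convexity in $x^2$, $|\zeta|\le\tan(|\Delta|/2)\le r:=0.47+0.25x^2\le0.72$. The image of the disc $|\zeta|\le r$ is a disc centred on the real axis, with radius $(1-m_0^2)r/(1-m_0^2r^2)$. This radius decreases with $|m_0|$, and $|m_0|\ge|x|$. Finally, $(1-0.72^2x^2)^{-1}\le1+1.08x^2$, which gives $|\mathrm{Im}\,m_j|\le b(x)$. ∎

The inequality $1.246<\pi/2$ leaves room for complex times. Let $|z-1|\le\varepsilon$ and $k\le1+\varepsilon$. After one factor $iz$ is extracted, the weight of an $n$-flip path changes by the factor $z^{n-1}$, and $\int|\mu|\,|z^{n-1}-1|=O(\varepsilon)L$ over the paths in $A_+$. Since $\cos u\sin L\ge0.45L$, the bounds (12) and (13) change by $O(\varepsilon)$, uniformly in $u$ and $\tau$. The induction for $Z\neq0$ and $|m_j|\le1$ therefore still closes for some absolute $\varepsilon>0$.

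Equation (11) at $u=0$ then bounds every ratio $|Z_\Lambda/Z_{\Lambda\setminus j}|$ above and below. Consequently, $\lambda_\Leftarrow=-\frac2N\log|G_\Leftarrow|$ is harmonic and uniformly bounded on a fixed complex neighbourhood of $[0.4,1]$.

**Lower bound on $G_\Leftarrow$.** Take real couplings and $h=0$, and add the spins one at a time. When spin $j$ is added, $k=2\kappa_j$ with $\kappa_j=\sum_{l<j}|J_{jl}|$. Each bond is counted once, so $\sum_j\kappa_j\le N/4$.

Since $\int_0^1b\,dx\le0.43$, Eq. (9) with $s'=0$ gives $\mathrm{Re}\,\Phi\ge-0.43\kappa_j$. At $u=0$, Eq. (12) gives $|\omega_+|\le0.22\kappa_j\le0.11$, and hence $\log|1+\omega_+|\ge-0.234\kappa_j$. Multiplying the ratios (11), we find

$$\frac1N\log|G_\Leftarrow|\ge\log\sin\tau-0.166\qquad(0<\tau\le1).\tag{14}$$

In particular, $\lambda_\Leftarrow(1)\le0.678$.

**Upper bound on $G_\Rightarrow$.** We use exponential weights, in the manner of Combes and Thomas [12]. For smooth real functions $\rho(u)\ge0$ and $\xi(u)$, put

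$$S=e^{\rho\sigma^y/2}e^{\xi\sigma^x/2},\qquad\phi(u)=S^{\otimes N}e^{-iHu}|\!\Rightarrow\rangle .$$

With $C=\cosh\rho$ and $R=\sinh\rho$,

$$S\sigma^xS^{-1}=C\sigma^x-iR\sigma^z,$$
$$S\sigma^zS^{-1}=\cosh\xi\,(C\sigma^z+iR\sigma^x)-i\sinh\xi\,\sigma^y,$$
$$2\dot SS^{-1}=\dot\rho\,\sigma^y+\dot\xi\,(C\sigma^x-iR\sigma^z).$$

The Hermitian part of the generator of $\phi$ is therefore

$$\sum_j\Big[g_x\sigma^x_j+g_y\sigma^y_j+CR\,\sigma^z_j\sum_lJ_{jl}\sigma^x_l\Big],$$

where $g_x=\frac12C\dot\xi-R\cosh\xi$ and $g_y=\frac12\dot\rho+\sinh\xi$. The sum over $l$ commutes with all operators of spin $j$. Each bracket thus has norm at most $g=(g_x^2+g_y^2+C^2R^2/4)^{1/2}$, and $\frac{d}{du}\log\|\phi\|\le Ng$. Both $|\!\Rightarrow\rangle$ and $\langle\Rightarrow\!|$ are eigenvectors of the factors $e^{\xi\sigma^x/2}$, so

$$\frac1N\log|G_\Rightarrow|\le\frac{\rho(0)+\rho(\tau)}2+\int_0^\tau\Big(g-\frac{\dot\xi}2\Big)du .\tag{15}$$

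For $\tau<1$, choose $x=2u-\tau$, $w=1-x^2$, $\tanh\xi=x$ and $R=0.8\sqrt w$. Then $\dot\xi/2=1/w$ and $C^2=1+0.64w$. Substitution gives $w^2g^2=1+2wq$, with

$$q=0.32(1+w)-0.8\,C+\frac{1-w}2\Big(1-\frac{0.8}C\Big)^2+0.08\,C^2w^2 .$$

On $0\le w\le1$ we have $C\ge1+0.28w$ and $0\le1-0.8/C\le0.2+0.256w$. Hence

$$q\le-0.46+0.128w+0.062w^2+0.019w^3\le-(0.46-0.21w)<0 .$$

Because $q<0$, we have $g-1/w\le q-wq^2/2$.

Now let $\tau\uparrow1$. The boundary term in Eq. (15) vanishes. The integrals of $w,w^2,w^3$ over $x\in[0,1]$ are $\frac23,\frac8{15},\frac{16}{35}$. They give $\int_0^1q\,dx\le-0.332$ and $\int_0^1wq^2dx\ge0.058$. The right side of Eq. (15) therefore tends to a value at most $-0.361$.

Neither this bound nor Eq. (14) depends on the system. So there is an absolute $\tau_1<1$ with

$$\lambda_\Rightarrow\ge0.72,\qquad\lambda_\Leftarrow\le0.68\qquad(\tau_1\le\tau\le1).\tag{16}$$

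**Proof of Theorem 1.** By definition,

$$0\le\min_\eta\lambda_\eta-\lambda\le N^{-1}\log2 .\tag{17}$$

Suppose that $\lambda$ converges to a real-analytic function $f$ on $[0.4,1]$. The functions $\lambda_\Leftarrow$ are harmonic and uniformly bounded near this interval. Along a subsequence they therefore converge to a real-analytic function $f_\Leftarrow$.

Equations (16) and (17) give $f=f_\Leftarrow$ on $[\tau_1,1]$, and hence on all of $[0.4,1]$. But Eq. (10) gives $f(0.4)\le1.2$ and $f_\Leftarrow(0.4)\ge1.77$. This contradiction proves (a).

If (b) failed, $P$ would have no zeros in a fixed neighbourhood of $[0.4,1]$ along some sequence with $N\to\infty$. The functions $-N^{-1}\log|P|$ would be harmonic there. They are uniformly bounded below because $\|H\|\le5N/4$, and they are at most $1.2$ at $\tau=0.4$. By Harnack's inequality a subsequence would converge to a harmonic function, contradicting (a). ∎

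**The kink and the critical time.** Write $J_{jl}=\gamma\hat J_{jl}$, where $\hat J$ has maximal absolute row sum one. The physical value is $\gamma=\kappa$. Complex conjugation of Eq. (7) shows that, for real $\tau$ and $\gamma$,

$$\lambda_\eta=\lambda^0_\eta-\frac1N\log\frac{G_\eta(\tau,\gamma)\,G_\eta(\tau,-\gamma)}{G_\eta(\tau,0)^2},$$

where $\lambda_\Rightarrow^0=-2\log\cos\tau$ and $\lambda^0_\Leftarrow=-2\log\sin\tau$.

By Lemmas 1 and 2, the right side is analytic for complex $\tau$ near $[0.4,0.8]$ and $|\gamma|<0.07$. It is even in $\gamma$, and its real part is uniformly bounded. The Borel–Carathéodory and Cauchy estimates then give

$$\lambda_\eta=\lambda^0_\eta+\lambda^{(2)}_\eta+O(\kappa^4),\qquad\lambda^{(2)}_\eta=O(\kappa^2),$$

with the same bounds for the $\tau$-derivatives.

For small $\kappa$, the difference $\lambda_\Rightarrow-\lambda_\Leftarrow=2\log\tan\tau+O(\kappa^2)$ is thus strictly increasing on $[0.4,0.8]$. It has one zero, near $\pi/4$, with slope $4+O(\kappa^2)$. For $\tau\le0.4$ the branch $\lambda_\Rightarrow$ dominates by Eq. (10), and it is uniformly analytic by Lemma 1. Montel's theorem and Eq. (17) now give the stated convergence and the kink.

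It remains to compute $\lambda^{(2)}_\eta$. It equals $N^{-1}$ times the second cumulant of $\sum_{j<l}J_{jl}\int s_js_l\,du$ for independent spins. Let $m$ and $\chi$ be the mean and the connected two-time function of one free spin. Two different bonds contribute only if they share a site. Adding their contribution to that of identical bonds gives

$$\lambda^{(2)}_\eta=\int_0^\tau\!\!\int_0^\tau du\,dv\,\Big[K\,m(u)\chi(u,v)m(v)+\frac Q2\chi(u,v)^2\Big].$$

For $\eta={\Rightarrow}$, $m(u)=\cos(\tau-2u)/\cos\tau$ and $\langle s(u)s(v)\rangle=\cos(\tau-2|u-v|)/\cos\tau$. For $\eta={\Leftarrow}$, sines replace the cosines. At $\tau=\pi/4$ and $u<v$, this yields

$$m(u)=\cos2u\pm\sin2u,\qquad\chi(u,v)=\mp2\sin2u\cos2v,$$

with the upper sign for $\Rightarrow$. The $Q$ terms cancel in the difference. With $a=2u$ and $a'=2v$,

$$\lambda^{(2)}_\Rightarrow-\lambda^{(2)}_\Leftarrow=-2K\int_0^{\pi/2}\!da'\cos a'\int_0^{a'}\!da\,\sin a\cos(a'-a)=-\frac{\pi K}8 .$$

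Dividing by the slope $4$ gives Eq. (4) and completes the proof of Theorem 2. ∎

**The zero of the magnetization.** Expand $M_x$ and $\dot M_x=2N^{-1}\sum_j\langle\sigma^y_j\rangle$ in the interaction picture. Each commutator with the interaction adds at most one spin to the support. The term of order $n$ is therefore $O((2\kappa\tau)^n)$, uniformly in $N$. Odd orders vanish, because by Eq. (7) all probabilities in the $x$ basis are invariant under $J_{jl}\to-J_{jl}$.

The Heisenberg equations give

$$\ddot M_x+4M_x=\frac4N\sum_{j,l}J_{jl}\langle\sigma^z_j\sigma^x_l\rangle,\qquad M_x(0)=1,\quad\dot M_x(0)=0 .$$

Write $c=\cos2\tau$ and $s=\sin2\tau$, and let $c',s'$ be their values at an earlier time $\tau'$. At first order, only the bonds touching $j$ contribute to $\langle\sigma^z_j\sigma^x_l\rangle$. A bond $(j,l')$ with $l'\neq l$ gives $2J_{jl'}\int_0^\tau c\,c's'\,d\tau'$. The bond $(j,l)$ gives $2J_{jl}\int_0^\tau s'(cc'+ss')\,d\tau'$. The source term is then

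$$2Kcs^2+Q\,s\,(4\tau-2sc)+O(\kappa^4).$$

Integrating it against the Green function $\frac12\sin2(\tau-\tau')$ gives $M_x(\pi/4)=\frac\pi{32}(K+Q)+O(\kappa^4)$. We also have $M_x=\cos2\tau+O(\kappa^2)$ and $\dot M_x=-2\sin2\tau+O(\kappa^2)$ on $[0,0.8]$. After decreasing $\kappa_0$ if necessary, Eqs. (5) and (6) follow. ∎

Two solvable cases provide checks. For two spins, $K=Q$ and $M_x=|G_\Rightarrow|^2-|G_\Leftarrow|^2$, so the two times must coincide, as Eq. (6) predicts. For the nearest-neighbour chain, Eq. (4) agrees with the exact critical time $\frac\pi4(1-J^2/B^2)^{-1/2}$ [1].

**Thermodynamic limit for power laws.** Multiply all couplings by $\gamma$, and fix $\tau$ in a range covered by Lemma 1 or Lemma 2. The functions $N^{-1}\log[G_\eta(\gamma)/G_\eta(0)]$ are then analytic and uniformly bounded on a disc of radius larger than one. They converge at $\gamma=1$ if each Taylor coefficient converges.

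The coefficient of $\gamma^p$ is a cumulant of independent spins. It is a finite linear combination, with weights independent of $N$, of the sums

$$N^{-1}\sum\ \prod_{e\in\Gamma}J_e .$$

Here $\Gamma$ is a connected multigraph with $p$ edges, and the sum runs over its placements on distinct sites.

For $\alpha>d$, these sums converge by dominated convergence, for open as well as periodic boundaries. For $\alpha\le d$ on a periodic lattice, $\max J_{jl}\to0$. Graphs with a cycle or a repeated edge then contribute $O(\max J_{jl})$. Each tree contributes $(2J/B)^p+o(1)$, since placements with coinciding sites are also $O(\max J_{jl})$.

Thus $\lambda_\Leftarrow$ converges on $(0,1]$ in the setting of Theorem 1, and $\lambda_\Rightarrow$ converges on $[0,0.4]$. By Eqs. (10), (16) and (17), $\lim_N\lambda$ exists and is analytic on $[0,0.4]$ and on $[\tau_1,1]$. The proof of Theorem 1(a) applies unchanged to $\liminf_N\lambda$ and $\limsup_N\lambda$. In the setting of Theorem 2, both branches converge on $(0,0.8]$.
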